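# Triangles and Girth in Segment Intersection Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the girth of the intersection graph of $n$ line segments in the plane deterministically in $n\log^{O(1)}n$ time. The best previous bound was $O(n^{1.483})$ expected time, due to Chan and Yu (SoCG 2026). The algorithm has two independent parts. The first detects a triangle in near-linear time, improving Chan's $O(n^{1.408})$ bound (SODA 2023). It also applies to convex sets and $x$-monotone arcs of constant description complexity. The second computes the girth of a triangle-free intersection graph in $O(n\log n)$ time, and applies to all compact connected semialgebraic sets of constant description complexity.

## 1. Introduction

The *girth* of a graph is the length of its shortest cycle, or $\infty$ for a forest. A *triangle* is a cycle of length 3. The notation $\tilde O$ hides factors polylogarithmic in $n$.

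### Previous results

The girth can be computed in linear time for planar graphs (Chang and Lu [5]) and in $O(n\log n)$ expected time for disk graphs (Kaplan et al. [12]). For the intersection graph of $n$ segments, Chan [3] showed how to detect a triangle in $O(n^{1.408})$ time, detect a 4-cycle in $\tilde O(n)$ time, and compute the girth in $\tilde O(n^{3/2})$ time.

Chan and Yu [4] improved the girth bound to $O(n^{1.483})$ expected time, using bounded-difference min-plus matrix products. They also extended the triangle and girth algorithms to connected semialgebraic sets, and suggested that properties of large-girth intersection graphs might give further progress. To our knowledge, $O(n^{1.408})$ and $O(n^{1.483})$ are the best previous bounds, even for segments.

### New results

An *object* is a nonempty compact connected semialgebraic subset of $\mathbb R^2$ of constant description complexity. It is *monotone* if every vertical line meets it in a connected, possibly empty, set. All segments (including vertical ones), convex objects and $x$-monotone algebraic arcs are monotone.

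We use the usual real RAM, in which algebraic operations on a constant number of objects take constant time. We do not assume general position.

**Theorem 1.** The girth of the intersection graph of $n$ line segments, or more generally of $n$ monotone objects, can be computed deterministically in $\tilde O(n)$ time.

This is optimal up to logarithmic factors, which we have not tried to minimize. No matrix multiplication is used. Theorem 1 follows at once from the next two theorems.

**Theorem 2.** Given $n$ monotone objects, we can find a triangle in their intersection graph, or report that there is none, deterministically in $\tilde O(n)$ time.

**Theorem 3.** Given $n$ arbitrary objects whose intersection graph is triangle-free, we can compute its girth deterministically in $O(n\log n)$ time.

Combining Theorem 3 with the $O(n^{1.408})$-time triangle detection algorithm for arbitrary objects ([3], as extended in [4, Section 5]) also improves the general bound.

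**Corollary 4.** The girth of the intersection graph of $n$ arbitrary objects can be computed in $O(n^{1.408})$ expected time.

| Problem | Previous bound | This paper |
|---|---|---|
| Girth, segments or monotone objects | $O(n^{1.483})$ | $\tilde O(n)$ |
| Triangle, segments or monotone objects | $O(n^{1.408})$ | $\tilde O(n)$ |
| Girth, arbitrary objects, no triangle | $O(n^{1.483})$ | $O(n\log n)$ |
| Girth, arbitrary objects | $O(n^{1.483})$ | $O(n^{1.408})$ |

### Methods

For Theorem 2 we start from Chan's segment-tree representation of the graph [3]. It lets us test in polylogarithmic time whether a given edge lies in a triangle. The new step is to list $\tilde O(n)$ edges such that, if any triangle exists, some listed edge lies in a triangle.

For Theorem 3 we use a balanced separator consisting of the closed neighborhood of three paths. The separator may be large, but we show that all cycles meeting the neighborhood of one vertex can be handled in linear time. We then suppress vertices of degree two and restrict each search to a few BFS layers, as in the planar girth algorithms of Djidjev [7] and Weimann and Yuster [16]. An inequality between girth and cycle rank shows that the total cost for the whole separator is linear.

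We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $N[U]=\bigcup_{v\in U}N[v]$.

## 2. Finding a triangle

All objects in this section are monotone. Whenever a subroutine finds a triangle, the whole algorithm stops and reports it.

### 2.1 Monotone objects

Let $X(s)$ be the projection of $s$ to the $x$-axis. For a closed interval $J$, put $s|_J=s\cap(J\times\mathbb R)$. We say that $s$ *spans* $J$ if $J\subseteq X(s)$, and that $s$ and $t$ *meet over $J$* if $s|_J\cap t|_J\neq\emptyset$.

If $s|_J$ is nonempty, it is again a monotone object. Indeed, a compact set with connected vertical sections whose projection is an interval is connected. We use two elementary facts.

**(M1)** If $s$ and $t$ are disjoint and $X(s)\cap X(t)\ne\emptyset$, then one of them, say $s$, is strictly below the other on every vertical line that meets both. We then write $s\prec t$.

To see this, note that the abscissas at which $s$ is below $t$, and those at which it is above $t$, form two disjoint closed sets covering the interval $X(s)\cap X(t)$. The next fact is an immediate consequence.

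**(M2)** If $s\prec t$ and $t\prec u$, and $s\cap u$ contains a point with abscissa $x$, then $x\notin X(t)$.

A *chain over $J$* is a sequence $a_1,\dots,a_k$ of objects spanning $J$ with $a_1|_J\prec\dots\prec a_k|_J$. Its members may still intersect outside $J\times\mathbb R$. A chain whose members are pairwise disjoint in the whole plane is a *stack*.

Given a chain and an object $s$ with $s|_J\neq\emptyset$, the members with $a_i|_J\prec s|_J$ form a prefix, and those with $s|_J\prec a_i|_J$ form a suffix. Hence the members meeting $s$ over $J$ form a possibly empty interval of the chain. We can find the prefix, interval and suffix by binary search.

### 2.2 The segment tree and neighbor queries

Let $S$ be a set of $n$ objects, and let $\xi_1<\dots<\xi_q$ be the endpoints of their projections. Build a balanced binary tree whose leaves, in order, are
$$[\xi_1,\xi_1],\ [\xi_1,\xi_2],\ [\xi_2,\xi_2],\ \dots,\ [\xi_q,\xi_q].$$
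For a node $\tau$, let $J_\tau$ be the union of the leaves below it. Define sets $L_\tau\subseteq S_\tau$ from the top down:

- At the root, $S_\tau=S$.
- $L_\tau$ consists of the members of $S_\tau$ that span $J_\tau$.
- For a child $\tau'$ of $\tau$, the set $S_{\tau'}$ consists of the members of $S_\tau\setminus L_\tau$ whose projections meet $J_{\tau'}$.

The following lemma is essentially the construction used in [3, 4].

**Lemma 5.**

(a) Each object belongs to $O(\log n)$ sets $S_\tau$.

(b) If the projections of a nonempty collection of objects all contain $x$, there is a node $\tau$ with $x\in J_\tau$ such that all these objects are in $S_\tau$ and at least one is in $L_\tau$.

(c) In $\tilde O(n)$ time we can find a triangle or partition every $L_\tau$ into at most three chains over $J_\tau$.

*Proof.* (a) If $s\in S_\tau\setminus L_\tau$, then an endpoint of $X(s)$ lies in $J_\tau$. A real number lies in at most three leaves, so this happens at $O(1)$ nodes per level.

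(b) Walk from the root to the leaf $[x,x]$ if it exists, and otherwise to the leaf containing $x$. All the objects span this leaf. Stop at the first node spanned by one of them.

(c) We use the on-line chain partition method of Felsner [8]. Process $L_\tau$ in increasing order of lowest point on the line $x=\min J_\tau$. Say that $s$ *fits* a chain if the chain is empty or its top member does not meet $s$ over $J_\tau$. By (M1), $s$ can then be appended to that chain.

We maintain three chains $C_1,C_2,C_3$, with the invariant that the tops of $C_2$ and $C_3$ intersect if both exist. If $s$ fits $C_1$, append it there. Otherwise $s$ meets the top of $C_1$. If $s$ fits $C_2$, append it there and exchange the names $C_1$ and $C_3$. If it fits only $C_3$, act symmetrically. Both steps preserve the invariant. If $s$ fits no chain, it forms a triangle with the tops of $C_2$ and $C_3$. ∎

**Lemma 6.** Let $U$ be a set of $m$ objects, each carrying $O(1)$ numerical keys. In $\tilde O(m)$ time we can find a triangle or build a data structure answering the following query in $\tilde O(1)$ time.

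> Given $s,s'\in U$, possibly equal, and an interval for each key, consider the common neighbors of $s$ and $s'$ in $U$ whose keys lie in these intervals. Report one that minimizes (or maximizes) a specified key, or report that there is none.

*Proof.* Apply Lemma 5 to $U$ and concatenate all the chains into one list. Give each object $s$ two types of *tags*, each an interval of list positions:

- A tag of type 0 is a single position at which $s$ occurs.
- A tag of type 1 is the interval of a chain at a node $\tau$ that $s$ meets over $J_\tau$, where $s\in S_\tau$. Empty intervals are discarded.

Each object has $O(\log m)$ tags. Two distinct objects intersect if and only if they have overlapping tags of opposite types. The "if" direction holds by definition. For the converse, apply Lemma 5(b) to the abscissa of a common point.

For every $t\in U$ and every ordered pair of its tags (possibly equal), store a point in a range tree [2] of constant dimension. The coordinates are the types and endpoints of the two tags, the keys of $t$, and the index of $t$.

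To answer a query, try every pair consisting of a tag of $s$ and a tag of $s'$. The two overlap conditions, the key conditions and the condition $t\notin\{s,s'\}$ define a union of $O(1)$ axis-parallel boxes. So $O(\log^2m)$ orthogonal range minimum or maximum queries suffice. ∎

We will also apply Lemma 6 to restrictions $s|_J$. A triangle among restrictions is a triangle among the original objects.

### 2.3 From chains to stacks

For a fixed interval $J=[\ell,r]$, write $s^-=s|_{(-\infty,\ell]}$ and $s^+=s|_{[r,\infty)}$.

Triangle-free families of this kind attached to a line are known to have small chromatic number; see McGuinness [14]. We need a coloring that is fast to compute, and can afford polylogarithmically many colors.

**Lemma 7.** Given a chain $a_1,\dots,a_k$ over $J$, in $\tilde O(k)$ time we can find a triangle or partition the chain into $O(\log^2(k+1))$ stacks.

*Proof.* Let $\Gamma$ be the intersection graph of $a_1^+,\dots,a_k^+$, on the vertex set $\{1,\dots,k\}$. It suffices to color $\Gamma$ properly with $O(\log(k+1))$ colors. We can then do the same for the left parts and group the objects by their pair of colors.

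*Claim.* Let $ij$ be an edge of $\Gamma$ with $i<j$. After deleting $N(i)\cup N(j)$, which includes $i$ and $j$, no edge joins an index inside $(i,j)$ to an index outside $[i,j]$.

Suppose $pq$ is such an edge. By symmetry assume $i<p<j<q$. Consecutive members of this sequence are nonadjacent, so $a_i^+\prec a_p^+\prec a_j^+\prec a_q^+$. Let $x$ and $x'$ be the abscissas of points of $a_i^+\cap a_j^+$ and $a_p^+\cap a_q^+$, respectively. Since $a_p^+$ spans $[r,x']$, (M2) gives $x>x'$. Since $a_j^+$ spans $[r,x]$, it also gives $x'>x$. This contradiction proves the claim.

Call this deletion a *cut at $ij$*. For $k\ge2$ we make at most two cuts.

1. If some edge $ij$ has $j-i>k/2$, cut at such an edge with $j-i$ minimum. The surviving indices outside $[i,j]$ form one part, of size less than $k/2$. Let $W$ be the set of surviving indices inside. If there is no such edge, let $W=\{1,\dots,k\}$. In both cases, the ends of every edge of $\Gamma[W]$ differ by at most $k/2$.

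2. Put $h=\lceil k/2\rceil$. If $\Gamma[W]$ has an edge $ij$ with $i\le h<j$, cut $\Gamma[W]$ at such an edge with $j-i$ maximum. The survivors below $i$, between $i$ and $j$, and above $j$ form three parts. By the claim and by maximality, no edge joins two of them. If there is no such edge, split $W$ at $h$ into two parts.

All parts have at most $\lceil k/2\rceil$ vertices, and no edge joins different parts. The deleted vertices lie in at most four neighborhoods, each of which is independent unless there is a triangle. Color these vertices with four colors. Recurse on the parts with a common palette disjoint from those four colors. A single vertex needs one color, so $O(\log(k+1))$ colors are used in total.

To find the edge for a cut, build the structure of Lemma 6 on the current vertex set, with the index as key, and make one query per vertex. Neighborhoods are found by direct intersection tests. To check that $N(i)$ is independent, ask for a common neighbor of $i$ and $t$ for each $t\in N(i)$. Each of the $O(\log k)$ recursion levels takes $\tilde O(k)$ time. ∎

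### 2.4 Candidate edges

Fix $J=[\ell,r]$, a set $U$ of $m$ objects whose projections meet $J$, and a stack $A=(a_1,\dots,a_k)$ over $J$ contained in $U$. A triangle in $U$ is *exposed* if its vertices can be named $a,b,c$, with $a\in A$, so that one of the following holds:

- **(E1)** $a$ meets both $b$ and $c$ over $J$.
- **(E2)** $c$ meets both $a$ and $b$ over $J$.
- **(E3)** $b$ meets $c$ over $J$, $b^-$ meets $a$, and $c^+$ meets $a$.

Since $A$ is a stack, necessarily $b,c\notin A$.

**Lemma 8.** In $\tilde O(m)$ time we can find a triangle or list $O(m)$ edges with the following property: if an exposed triangle exists, then some listed edge lies in a triangle.

*Proof.* For $t\in U\setminus A$ define
$$\rho^-(t)=\min\{i: t^-\cap a_i\ne\emptyset\},\qquad \rho^+(t)=\min\{i:t^+\cap a_i\ne\emptyset\},$$
with $\min\emptyset=\infty$. These numbers record how far down the stack $t$ reaches on each side. Let $y(t)$ be the lowest ordinate of $t$ on the line $x=r$, or $\infty$ if $t$ misses that line. Since $X(t)$ meets $J$, the value $y(t)$ is finite whenever $\rho^+(t)$ is.

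For each $b\in U\setminus A$, list the following edges when they exist.

- **(R1)** The edge from $b$ to the lowest member of $A$ that meets $b$ over $J$.
- **(R2)** The edge from $b$ to its highest neighbor $a_i$ satisfying $a_i|_J\prec b|_J$.
- **(R3)** If $\rho^-(b)<\infty$, consider all $t\in U\setminus(A\cup\{b\})$ that meet $b$ over $J$ and satisfy $\rho^+(t)\le\rho^-(b)$. List the edge $bt$ for one such $t$ minimizing $y(t)$.

Apply these rules to all four images of the instance under $(x,y)\mapsto(\pm x,\pm y)$, always numbering the stack from bottom to top. This gives $O(m)$ edges.

*Running time.* Rule (R1) is a binary search. Rule (R2) is a binary search followed by a query from Lemma 6, whose key is the index in $A$ (or $\infty$ for objects outside $A$). The values $\rho^\pm$ are obtained by the same kind of query on the nonempty left parts and right parts. Rule (R3) is a query on the objects $t|_J$, $t\in U\setminus A$, with keys $\rho^+(t)$ and $y(t)$. The total time is $\tilde O(m)$.

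*Correctness.* Let $\{a,b,c\}$ be exposed, with $a=a_j$.

*Case (E1).* The intervals of $A$ met over $J$ by $b$ and by $c$ both contain $a$. The higher of their two lowest members, say $a'$, belongs to both intervals. So $\{a',b,c\}$ is a triangle, and (R1) lists one of its edges.

*Case (E2).* We may assume that $b$ does not meet $a$ over $J$, since otherwise (E1) holds. After a reflection, $a|_J\prec b|_J$. Rule (R2) then lists an edge $ba'$, where $a'$ is equal to or above $a$, and $a'|_J\prec b|_J$.

The object $c|_J$ contains a point of $b$, which is above $a'$. It also contains a point of $a$, which is on or below $a'$. By (M1), $c$ meets $a'$. So $\{a',b,c\}$ is a triangle.

*Case (E3).* We may assume that neither $b$ nor $c$ meets $a$ over $J$, since otherwise (E2) holds, possibly after exchanging $b$ and $c$. As $b|_J$ and $c|_J$ intersect, they lie on the same side of $a$. After a reflection, both lie above $a$. By (E3), we have $\rho^-(b)\le j$ and $\rho^+(c)\le j$. Applying $x\mapsto-x$ and exchanging $b$ and $c$ if necessary, we may assume
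$$\rho^+(c)\le\rho^-(b)\le j.$$

Thus $c$ is one of the objects considered in (R3) for $b$. The rule therefore lists an edge $bt$ such that $t$ meets $b$ over $J$ and
$$\rho^+(t)\le j,\qquad y(t)\le y(c).$$
If $t=c$, or $t$ meets $c$, or $t$ meets $a$, then $bt$ lies in a triangle. Suppose none of these holds.

Then $a\prec t$, because $t$ contains a point of $b|_J$. Also $t\prec c$, because $y(t)\le y(c)$. Let $x\ge r$ be the abscissa of a point of $a\cap c^+$. By (M2), $x\notin X(t)$. Since $r\in X(t)$, it follows that
$$X(t^+)\subseteq[r,x)\subseteq X(a).$$

On the other hand, $t^+$ meets $a_i$ for $i=\rho^+(t)\le j$. Since $t$ misses $a=a_j$, we have $i<j$. Since $A$ is a stack, $a_i\prec a$. So $a_i\prec a\prec t$, while $a_i$ and $t$ meet at an abscissa in $X(a)$. This contradicts (M2). ∎

### 2.5 Proof of Theorem 2

Apply Lemmas 5 and 7 to partition every $L_\tau$ into $O(\log^2n)$ stacks. For each node $\tau$ and each of its stacks, apply Lemma 8 with $J=J_\tau$ and $U=S_\tau$. Test every listed edge for a common neighbor, using Lemma 6 on the whole input. Since $\sum_\tau|S_\tau|=O(n\log n)$, the total time is $\tilde O(n)$.

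It remains to show that every triangle is exposed in one of these calls. Choose an intersection point for each of its three pairs, and let $x$ be the median of the three abscissas. Each of the three objects contains two of the points, so its projection contains $x$. By Lemma 5(b), there is a node $\tau$ with $x\in J_\tau$ such that all three objects are in $S_\tau$ and at least one is in $L_\tau$.

Suppose at least two of the points lie over $J_\tau$. Then one of the objects meets both others over $J_\tau$. Let $a$ be a member of the triangle in $L_\tau$. Either (E1) or (E2) holds for the stack containing $a$.

Otherwise only the median point lies over $J_\tau$, and the other two lie on opposite sides of $J_\tau$. The object $a$ containing both outer points spans $J_\tau$, so it belongs to $L_\tau$. Then (E3) holds for the stack containing $a$. ∎

## 3. The girth of a triangle-free intersection graph

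A *planar model* of a simple graph $G$ is a planar multigraph $H$ that is the union of nonempty edge-disjoint trees $T_v$, $v\in V(G)$, such that

- every node of $H$ belongs to at most two of the trees, and
- distinct $u,v$ are adjacent in $G$ if and only if $T_u$ and $T_v$ share a node.

Its *size* is $M=\sum_v|V(T_v)|$. Both $G$ and $H$ have at most $M$ vertices and at most $M$ edges. Every induced subgraph of $G$ inherits a model.

A graph is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. Repeatedly removing a vertex of minimum degree computes the degeneracy $d$ in linear time. It also gives a proper $(d+1)$-coloring and an orientation with out-degrees at most $d$.

**Proposition 9.** For fixed $d$, the girth of a $d$-degenerate graph with a given planar model of size $M$ can be computed in $O(M\log M)$ time.

We prove three lemmas, then the proposition, and then Theorem 3.

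### 3.1 Girth and cycle rank

For a connected graph $G$, let $\mu=|E(G)|-|V(G)|+1$. This is the dimension of its cycle space, the $\mathbb F_2$-space of edge sets in which all degrees are even. The next lemma plays the role of the density bound for planar graphs in [16].

**Lemma 10.** If $G$ is connected, has finite girth $g$, and has a planar model of size $M$, then $g\mu\le2M$.

*Proof.* Let $Z$ belong to the cycle space of $H$. Call a node shared by $T_u$ and $T_v$ a *switch* of $Z$ if it has odd degree in $Z\cap E(T_u)$, or equivalently in $Z\cap E(T_v)$. Let $\Phi(Z)$ be the set of edges $uv$ of $G$ for which $T_u$ and $T_v$ share an odd number of switches. The map $\Phi$ is linear.

The switches in $T_u$ are exactly the odd-degree nodes of $Z\cap E(T_u)$, so their number is even. Hence $\Phi(Z)$ belongs to the cycle space of $G$. Every switch has degree at least two in $Z$, so $|\Phi(Z)|\le|Z|$.

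The map is onto the cycle space of $G$. Given a cycle $v_1\dots v_k$, choose a node $z_i$ shared by $T_{v_i}$ and $T_{v_{i+1}}$, with indices modulo $k$. These nodes are distinct, since no node lies in three trees. Let $Z$ be the union over $i$ of the paths from $z_{i-1}$ to $z_i$ in $T_{v_i}$. Its switches are exactly the $z_i$, so $\Phi(Z)$ is the given cycle.

Fix a plane embedding of $H$. Its face boundaries, taken modulo 2, span the cycle space of $H$ and have total size at most $2|E(H)|\le2M$. Their images span a space of dimension $\mu$, so at least $\mu$ of the images are nonzero. Each nonzero image contains a cycle and so has at least $g$ edges. ∎

### 3.2 A separator

We use the following form of a result of Lipton and Tarjan [13], as stated by Thorup [15].

> Given a connected planar graph with nonnegative node weights and a rooted spanning tree, one can find in linear time three tree paths starting at the root whose removal leaves components of at most half the total weight.

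Separators formed by neighborhoods of shortest paths are known for unit disk graphs [10]. We do not need shortest paths. It is enough that the paths have few vertices in each BFS layer.

**Lemma 11.** Let $G$ be connected and $d$-degenerate, with a given planar model of size $M$. Let $\delta(v)$ be the distance from a fixed vertex $v_0$ to $v$. In $O(M)$ time we can find three paths in $G$, with combined vertex set $P$, such that

(a) $P$ has at most $3(d+1)$ vertices with any given value of $\delta$;

(b) every component of $G-N[P]$ inherits a model of size at most $M/2$.

*Proof.* Properly color $G$ with $d+1$ colors. Bucket-sort the vertices lexicographically by the key $(\delta(v),\operatorname{color}(v))$. Adjacent vertices have different keys. The *owner* of a node of $H$ is the first vertex whose tree contains it.

Build a spanning tree $F$ of $H$ as follows. Start with $T_{v_0}$, rooted arbitrarily, and process the other vertices in order. When $v$ is processed, some node of $T_v$ is already in $F$, because $v$ has a neighbor in the previous BFS layer. Search $T_v$ simultaneously from all such nodes, attaching the remaining nodes to $F$ as they are discovered.

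If a node is owned by $v$, then its parent in $F$ lies in $T_v$. So the parent is owned by $v$ or by a neighbor of $v$ with a smaller key. The owners along any path towards the root of $F$, with consecutive repetitions removed, therefore form a path in $G$ with strictly decreasing keys. Such a path has at most $d+1$ vertices in each layer.

For each $v$, add weight $|V(T_v)|$ to one node of $T_v$. Apply the Lipton–Tarjan result to $H$ and $F$, and let $P$ be the set of owners of the nodes on the three root paths. Then (a) holds.

If $T_u$ contains a node of a root path, then $u\in N[P]$. Hence the trees of any component of $G-N[P]$ lie in a single component of $H$ minus the root paths. This gives (b). ∎

### 3.3 All cycles meeting one neighborhood

Write $|K|=|V(K)|+|E(K)|$.

**Lemma 12.** Let $K$ be a simple graph of constant degeneracy with positive integer edge lengths. Let $p$ be a vertex all of whose edges have length 1, and let $L\ge3$ be an integer. In $O(|K|+L)$ time we can find a shortest cycle meeting $N[p]$, or report that no such cycle has length at most $L$.

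*Proof.* We first recall how to find a shortest cycle through one vertex $v$, provided its length is at most $L$ (compare [11]). Run Dijkstra's algorithm from $v$ up to distance $L$, using an array of buckets [6]. Label $v$ by itself. Label every other reached vertex by the child of $v$ from which it descends in the shortest-path tree.

Each non-tree edge $uw$ whose ends have different labels closes a simple cycle through $v$, of length
$$\operatorname{dist}(v,u)+\operatorname{len}(uw)+\operatorname{dist}(w,v).$$
Conversely, let $C$ be a cycle through $v$ of length at most $L$. Then $C$ contains such an edge. Either one of its two edges at $v$ is a non-tree edge, or the two neighbors of $v$ on $C$ have different labels and the label changes along $C-v$. For this edge, the displayed value is at most the length of $C$. So the best such edge gives a shortest cycle through $v$.

This takes $O(|K|+L)$ time. Runs on several separate graphs, with one source each, can share one bucket array. They then take $O(L)$ time plus time linear in the total size.

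Apply this procedure to $p$. Let $\lambda\ge3$ be the length found, or $L+1$ if no cycle of length at most $L$ passes through $p$. It remains to consider cycles of length at most $\lambda-1$ through a neighbor of $p$. These cycles avoid $p$. For $v\in N(p)$, let
$$B_v=\{u:\operatorname{dist}_{K-p}(v,u)<\lambda/2-1\}.$$

*The sets $B_v$ are pairwise disjoint.* Otherwise two neighbors of $p$ would be joined in $K-p$ by a path shorter than $\lambda-2$. This would give a cycle through $p$ shorter than $\lambda$. Consequently, one multi-source run of Dijkstra's algorithm from $N(p)$ in $K-p$ computes all the $B_v$.

Let $W_v$ be the closed neighborhood of $B_v$ in $K-p$. By disjointness, all the $W_v$ can be computed in $O(|K|)$ time, and
$$\sum_{v\in N(p)}|W_v|\le\sum_{u\in V(K)}(1+\deg u)=O(|K|).$$

*Every cycle $C$ through $v$ of length at most $\lambda-1$ lies in $K[W_v]$.* Traverse $C$ starting from $v$. If a vertex outside $B_v$ is reached after length $z$, then
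$$\lambda/2-1\ \le\ z\ \le\ \operatorname{len}(C)-(\lambda/2-1)\ \le\ \lambda/2 .$$
This interval contains at most two integers, so at most two vertices of $C$ lie outside $B_v$. Each of them has two distinct neighbors on $C$, and hence has a neighbor in $B_v$.

Orient $K$ with constant out-degree. We can construct $K[W_v]$ in $O(|W_v|)$ time by marking $W_v$ and scanning its outgoing edges. The graphs $K[W_v]$ therefore have total size $O(|K|)$. Run the one-vertex procedure on separate copies of them, with source $v$ in $K[W_v]$, and return the best cycle found overall. ∎

### 3.4 Proof of Proposition 9

Repeatedly delete vertices of degree at most one, and treat each remaining component separately. So assume that $G$ is connected with minimum degree at least two, and let $M$ be the size of its model. Then $\mu\ge1$. Set
$$L=\lfloor2M/\mu\rfloor .$$
By Lemma 10, the girth is at most $L$. In particular, $L\ge3$.

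Compute $\delta$ and $P$ as in Lemma 11. We show below how to find, in $O(M)$ time, a shortest cycle among those of length at most $L$ that meet $N[P]$, if there is one. We then recurse on the components of $G-N[P]$ and return the minimum length found.

This is correct, because a shortest cycle of $G$ either meets $N[P]$ or lies in one of those components. The recursive instances have total size at most $M$, and each has size at most $M/2$. The total time is therefore $O(M\log M)$.

**Step 1: compress the graph.** Let $D$ consist of the vertices of degree at least three, together with the ends of the three paths forming $P$. We have
$$\sum_v(\deg v-2)=2\mu-2,$$
and all terms are nonnegative. Hence the degrees of the vertices in $D$ sum to $O(\mu)$.

Every component of $G-N[D]$ is a path of vertices that have degree two in $G$. It is attached to $N[D]\setminus D$ by two edges. Replace each such path, together with its two attaching edges, by a single edge of the same total length. Let $K$ be the resulting graph on $N[D]$, where the original edges have length 1.

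Each vertex of $N[D]\setminus D$ has degree two in $G$, and at least one of its edges goes to $D$. So the new edges form a matching, and they create no loops or parallel edges. Thus $K$ is simple and $(d+1)$-degenerate, and $|K|=O(\mu)$. Its cycles correspond to those of $G$, with the same lengths. Every $p\in D$ has the same neighbors in $K$ as in $G$, joined to it by edges of length 1.

**Step 2: reduce to $P\cap D$.** A vertex of $P\setminus D$ has degree two and is interior to one of the three paths. Both of its neighbors therefore lie on that path. It follows that $N[P]=P\cup N[P\cap D]$. It also follows that a cycle through a vertex of $P\setminus D$ must follow the path until it reaches a vertex of $P\cap D$.

Hence a cycle meets $N[P]$ if and only if it meets $N[p]$ for some $p\in P\cap D$.

**Step 3: search nearby layers.** For each $p\in P\cap D$, let
$$K_p=K\big[\{u\in V(K):|\delta(u)-\delta(p)|\le L\}\big].$$
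A cycle of length at most $L$ meeting $N[p]$ stays within distance $1+L/2\le L$ of $p$, so it is represented in $K_p$. Apply Lemma 12 to $K_p$, $p$ and $L$, and take the best result over all $p\in P\cap D$.

Bucket-sort $V(K)$ by $\delta$. Each $V(K_p)$ is then a contiguous range, and $K_p$ can be built by scanning the adjacency lists in $K$ of the vertices in that range. By Lemma 11(a), each vertex of $K$ belongs to at most $3(d+1)(2L+1)$ of the graphs $K_p$. Building and searching all of them therefore takes time
$$O\big(L\,|K|+L\,|P\cap D|\big)=O(L\mu)=O(M).$$
This completes the proof. ∎

### 3.5 Proof of Theorem 3

Let $G$ be the intersection graph. Objects are path-connected, so $G$ is a string graph. Fox and Pach [9] proved that an $n$-vertex string graph with no $K_{t,t}$ subgraph has $O_t(n)$ edges. In particular, there is an integer constant $c_0$ such that a string graph with no 4-cycle has at most $c_0n$ edges. Applying this to induced subgraphs shows that such a graph is $2c_0$-degenerate.

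Since $G$ is triangle-free, we may therefore answer 4 as soon as we learn that $G$ has more than $c_0n$ edges or has degeneracy greater than $2c_0$.

The boundary of each object consists of $O(1)$ points, vertical segments and $x$-monotone algebraic arcs. Compute the vertical decomposition of these boundaries inside a bounding box by a standard plane sweep [1, 2].

No point belongs to three objects. So each event involves $O(1)$ arcs, even in degenerate position, and costs $O(\log n)$ time. The boundaries of two objects intersect in $O(1)$ points and arcs, and only if the objects are adjacent. Hence there are at most $c_1(n+|E(G)|)$ events, for a constant $c_1$. If the sweep exceeds $c_1(1+c_0)n$ events, stop and answer 4.

Otherwise we obtain, in $O(n\log n)$ time, a decomposition into $O(n)$ cells: vertices, open edges and open trapezoids. Each object is a union of cells. Membership in an object changes only at its boundary, so a traversal from the outside labels every cell with the at most two objects containing it.

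Create a node for each cell. Join the node of each edge to the nodes of its endpoints and of its incident trapezoids. The resulting graph is planar. The cells of an object induce a connected subgraph, since the object is closed and connected. Choose a spanning tree of each such subgraph, duplicating any edge used by two trees. These trees form a planar model of $G$ of size $O(n)$.

Read off $G$ from the model and compute its degeneracy. If it exceeds $2c_0$, answer 4. Otherwise apply Proposition 9. The total time is $O(n\log n)$. ∎

## 4. An open problem

Theorem 3 reduces the girth problem for arbitrary objects to one triangle test and $O(n\log n)$ further work. Our triangle algorithm relies on monotonicity, and we leave open whether near-linear time is possible for non-monotone objects. A positive answer would immediately extend Theorem 1 to all objects.
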